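\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,times,hyperref}

\title{Minimal Proper-time beyond Perturbation Theory:\\ the Ultraviolet Expansion at Any Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We prove that Euclidean $\phi^4$ theory with a minimal proper time $\tau_{\min}$ reaches an ultraviolet plateau at every positive coupling. The model is constructed in infinite volume, for any mass term, and its two- and four-point functions are expanded at large momentum to infinitely many orders, with proven remainders. For the self-energy, the expansion is a single sequence of nested sunset graphs. They decay as $\exp(-r_n\tau_{\min}^2p^2)$, with $r_n=0,\frac13,\frac25,\frac7{17},\frac{12}{29},\dots\to\sqrt2-1$. For the running coupling, the exponents are $\frac23,\frac89,\frac{14}{15},\frac{16}{17},\dots\to\frac{2\sqrt2}{3}$. The only non-perturbative input is $\langle\phi^2\rangle$. In general, the expansions hold with a momentum resolution that shrinks to zero in the ultraviolet. When the action is convex they hold pointwise, and there is no Landau pole at any scale, however strong the coupling.
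\end{quote}

\section{Introduction}

A lower bound on proper time gives quantum field theory (QFT) a fundamental scale without selecting a frame. Maiezza and Vasquez \cite{MV} proposed such a bound, building on Nambu's formalism \cite{Nambu}; see \cite{M1} for later developments. Their Euclidean propagator is Schwinger's integral cut at $s_{\min}=\tau_{\min}^2$. One of their main conclusions is that the $\phi^4$ model becomes asymptotically safe, in the sense that its running coupling tends to a constant in the ultraviolet (UV). A similar freezing was found earlier in infinite-derivative theories \cite{GMOV}.

The evidence in \cite{MV} is a one-loop calculation, which leaves two difficulties. A large graph can share the external momentum among many lines, and so weaken the damping. Moreover, estimates on single graphs do not control the full theory, least of all at strong coupling.

In this work, we resolve both difficulties. The key step is to bound the \emph{exact} Green functions in terms of finitely many electrical networks, in which each line is a resistor of value $s_{\min}$. The coupling enters only the prefactors of these bounds. For the momentum-subtraction coupling at the symmetric point, the first term of our result is
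\begin{equation}\label{headline}
\alpha(\mu)=\alpha-\frac{27\,\alpha^2\,e^{-2\tau_{\min}^2m^2}}{128\pi^2(\tau_{\min}\mu)^4}\;e^{-\frac23\tau_{\min}^2\mu^2}\,\big[1+o(1)\big],\qquad \mu\to\infty ,
\end{equation}
for \emph{every} bare coupling $\alpha>0$.

The analysis has three outcomes. \emph{Finiteness:} the functional integral has infinite-volume limits for all couplings and all mass terms.

\emph{UV expansion:} the self-energy and the coupling have asymptotic expansions with infinitely many explicit terms and sharp exponents. No small coupling is required.

\emph{No Landau pole:} for a convex action, which includes the massive model of \cite{MV}, the exact running coupling is smooth and bounded at all scales.

Sec.~\ref{sec-model} defines the model, and sec.~\ref{sec-amp} collects the identities obeyed by its Green functions. The network bound is derived in sec.~\ref{sec-net}. The central sec.~\ref{sec-main} proves the expansions, and sec.~\ref{sec-impl} draws their consequences. We compare with the literature in sec.~\ref{sec-end}. Three appendices contain the construction of the model, the decay of correlations, and the asymptotics of a single graph.

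\section{Overview on the Euclidean Model}\label{sec-model}

We set $\tau_{\min}=1$ and fix $m>0$. The propagator of \cite{MV} is
\begin{equation}\label{prop}
\hat C(p)=\frac{e^{-(p^2+m^2)}}{p^2+m^2},\qquad
C(x)=\int_1^\infty\frac{ds}{(4\pi s)^2}\,e^{-sm^2-x^2/4s}.
\end{equation}
The second form shows that $C$ is entire and that, for $x,y\in\mathbb R^4$,
\begin{equation}\label{Cbound}
0<C(x)\le c\,e^{-m|x|},\qquad |C(x+iy)|\le e^{y^2/4}\,C(x).
\end{equation}
Throughout, $c$ denotes a finite positive constant. It may depend on the parameters of the model and on the order of an expansion, but never on positions, momenta or the volume.

The interaction is
\begin{equation}
V(\phi)=\frac{\alpha}{4!}\phi^4+\frac{\nu}{2}\phi^2,\qquad \alpha>0,\quad\nu\in\mathbb R .
\end{equation}
Ref.~\cite{MV} has $\nu=0$. We keep $\nu$ free to allow for any tuning of the mass. Let $\mathbb P_L$ be the probability measure on the torus of side $L\ge1$ whose density is proportional to $e^{-\int V}$ with respect to the Gaussian measure of covariance $C_L(x)=\sum_{n\in\mathbb Z^4}C(x+nL)$. Fields are extended periodically to $\mathbb R^4$.

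We call \emph{state} a probability measure on continuous fields on $\mathbb R^4$ that is invariant under translations and under $\phi\to-\phi$, has finite moments of $\phi(0)$ of all orders, and obeys the Schwinger--Dyson equations
\begin{equation}\label{SD}
\langle\phi(x)F\rangle=\langle \mathsf d_xF\rangle-\langle J_xF\rangle,\qquad J_x=\int d^4y\,C(x-y)V'(\phi(y)).
\end{equation}
Here $F$ is any polynomial in field values, and $\mathsf d_x$ is the derivation defined by $\mathsf d_x\phi(y)=C(x-y)$. A state is \emph{clustering} if the joint cumulants of polynomials $O_1(\phi(x_1)),\dots,O_k(\phi(x_k))$ decay faster than any power of $\max|x_i-x_j|$.

\paragraph{Result 1 (existence).}
\emph{For all $m>0$, $\alpha>0$ and $\nu\in\mathbb R$, the measures $\mathbb P_L$ have limit points as $L\to\infty$, and each limit point is a state. If $\nu>-m^2e^{m^2}$, so that the action is uniformly convex, each limit point is clustering.}

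\medskip
The proofs are in appendices \ref{app-exist} and \ref{app-cluster}. Since \eqref{SD} is linear in the measure, averaging over rotations gives Euclidean-invariant states. We shall not need uniqueness, because the expansions hold in every state.

\section{Highlighting the Amputated Green Functions}\label{sec-amp}

\subsection{Wick products}

We recall a standard consequence of integration by parts \cite{GJ}. Wick products with respect to $C$ are defined by
$:\!\phi(x_1)\cdots\phi(x_n)\!:\;=\prod_j(\phi(x_j)-\mathsf d_{x_j})\,1$.
Eq.~\eqref{SD} and the Leibniz rule give
\[
\big\langle F_2\,(\phi(x)-\mathsf d_x)F_1\big\rangle=\big\langle F_1\,(\mathsf d_x-J_x)F_2\big\rangle .
\]
We apply this identity $n$ times. Each factor $\mathsf d_x-J_x$ either differentiates an existing vertex or creates a new one. Therefore
\begin{equation}\label{wick}
\langle:\!\phi(x_1)\cdots\phi(x_n)\!:\rangle=C^{\otimes n}*A_n,\qquad
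A_n=\sum_\pi(-1)^{|\pi|}\,\delta_\pi\Big\langle\prod_{B\in\pi}V^{(|B|)}(\phi(x_B))\Big\rangle .
\end{equation}
The sum runs over the partitions $\pi$ of $\{1,\dots,n\}$. The product of delta functions $\delta_\pi$ sets all points of a block $B$ equal to one point $x_B$.

Let $G(x)=\langle\phi(x)\phi(0)\rangle$ and $H=A_2$. For $n=2$ we obtain
\begin{equation}\label{two}
D:=G-C=C*H*C,\qquad H(x)=-M\delta(x)+\langle V'(\phi(x))V'(\phi(0))\rangle ,
\end{equation}
where
\begin{equation}
M=\langle V''\rangle=\nu+\frac\alpha2\langle\phi^2\rangle .
\end{equation}
The connected four-point function equals $-C^{\otimes4}*\Gamma$, with
\begin{equation}\label{Gamma}
\Gamma=-A_4+\big[H(x_1-x_2)H(x_3-x_4)+\text{2 other pairings}\big].
\end{equation}
Equivalently, $-\Gamma$ is the sum in \eqref{wick} with cumulants in place of moments. Indeed, the formal generating series of the $A_n$ is $\langle\exp(-\int[V(\phi+h)-V(\phi)])\rangle$, and both expressions give the quartic term of its logarithm.

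\subsection{Momentum resolution}

With critical correlations or long-range order, Fourier transforms are a priori only distributions. For a translation-invariant $F$ and $\sum_jp_j=0$, we thus define
\begin{equation}\label{window}
\hat F_\sigma(p)=\int\prod_{j<n}d^4x_j\;F(x)\,e^{-i\sum_jp_j\cdot x_j}\,w_\sigma(x)\Big|_{x_n=0},\qquad
w_\sigma=e^{-\sigma^2\sum_{i<j}(x_i-x_j)^2}.
\end{equation}
This is the Fourier transform averaged over a Gaussian wave packet of width of order $\sigma$. In a clustering state, $H$ and $\Gamma$ are finite measures with finite moments in the difference variables. One may then take $\sigma=0$, and the transforms are bounded together with all their derivatives.

We evaluate $\Gamma$ at the symmetric point,
\begin{equation}\label{sym}
p_j^2=\mu^2,\qquad P^2:=(p_i+p_j)^2=\tfrac43\mu^2\quad(i\ne j).
\end{equation}

\section{The Minimal Proper Time as a Resistance}\label{sec-net}

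By H\"older's inequality, the expectations in $A_n$ are bounded functions of the real points $x_B$. On the right of \eqref{wick}, the external points appear only inside free propagators. Hence \eqref{Cbound} implies that the left side is entire and that
\begin{equation}\label{legs}
\big|\langle:\!\phi(x_1+iy_1)\cdots\phi(x_n+iy_n)\!:\rangle\big|\le c\,\exp\Big[\frac14\sum_j(y_j-y_0)^2\Big].
\end{equation}
This follows first for $y_0=0$. It then holds for any $y_0\in\mathbb R^4$, because translation invariance continues analytically.

Next, we feed \eqref{legs} back into $A_n$. With $\nu_1=\nu+\alpha C(0)/2$,
\begin{equation}
V'=\frac\alpha6:\!\phi^3\!:+\,\nu_1\phi,\qquad V''=\frac\alpha2:\!\phi^2\!:+\,\nu_1,\qquad V'''=\alpha\phi .
\end{equation}
Wick's theorem is the algebraic identity
\begin{equation}\label{Wthm}
\prod_a:\!\phi(x_a)^{d_a}\!:\;=\sum_{\{n_{ab}\}}\frac{\prod_ad_a!}{\prod_{a<b}n_{ab}!\prod_al_a!}\prod_{a<b}C(x_a-x_b)^{n_{ab}}:\!\prod_a\phi(x_a)^{l_a}\!:\,,
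\end{equation}
where $l_a=d_a-\sum_{b\neq a}n_{ab}\ge0$. Thus $A_n$ is a \emph{finite} sum of terms $\delta_\pi f$. By \eqref{Cbound} and \eqref{legs}, each $f$ is entire and obeys
\begin{equation}\label{Q}
|f(x+iy)|\le c\,e^{Q(y)/4},\qquad
Q(y)=\sum_{a<b}n_{ab}(y_a-y_b)^2+\sum_al_a(y_a-y_0)^2 .
\end{equation}
The form $Q$ is the power dissipated in a network of unit resistors at potentials $y$. There are $n_{ab}$ \emph{lines} between the vertices $a$ and $b$, and $l_a$ \emph{legs} from $a$ to one extra node $0$. All the remaining dynamics is absorbed in that node.

Let $p_a$ be the total momentum entering the vertex $a$. Choose trial potentials $U_a,U_0\in\mathbb R^4$ of size at most $c\lambda$, with $\lambda\ge1$, and let $0<\sigma\le1/\lambda$. In \eqref{window}, shift $x_a\to x_a-2iU_a$, up to a common translation that keeps $x_n=0$. The Gaussian $w_\sigma$ justifies the shift, and its modulus changes by a bounded factor. We find
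\begin{equation}\label{network}
\big|\widehat{(\delta_\pi f)}_\sigma(p)\big|\le c\,\sigma^{-4(n-1)}\exp\Big[-2\sum_ap_a\cdot U_a+Q(U)\Big].
\end{equation}
Optimizing over $U$ is the Dirichlet principle of circuit theory \cite{DS}.

\paragraph{Series and parallel rules.}
For $r>0$, let $\mathcal E_r$ be the space of entire functions on $\mathbb C^4$ with $|f(x+iy)|\le c\,e^{y^2/4r}$. These spaces shrink as $r$ grows. A potential difference $rp$ in \eqref{network} shows that the transform of $f\in\mathcal E_r$ is bounded by $c\,\sigma^{-4}e^{-rp^2}$. Moreover,
\begin{equation}\label{rules}
C\in\mathcal E_1,\qquad D\in\mathcal E_2,\qquad
\mathcal E_r\cdot\mathcal E_{r'}\subset\mathcal E_{rr'/(r+r')},\qquad C*\mathcal E_r\subset\mathcal E_{r+1}.
\end{equation}
The first and third statements are immediate. The second is \eqref{legs} with $y_0$ at the midpoint. For the last, a contour shift gives
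\[
(C*f)(x+iy)=\int d^4u\;C\Big(x-u+\frac{iy}{r+1}\Big)\,f\Big(u+\frac{iry}{r+1}\Big),
\]
and the two exponents add up to $y^2/[4(r+1)]$.

\section{The Ultraviolet Expansion at Any Coupling}\label{sec-main}

The exponents that will appear are
\begin{equation}\label{rn}
r_1=0,\qquad r_{n+1}=\frac{1+r_n}{3+r_n},\qquad a_n=\frac23(1+r_n).
\end{equation}
The addition formula for $\tanh$ gives $r_n=\sqrt2\tanh\big(n\log(1+\sqrt2)\big)-1$. Thus $r_n$ increases strictly to $\sqrt2-1<\frac12$, and $a_n$ increases strictly to $\frac{2\sqrt2}{3}<1$. The recursion also implies
\begin{equation}\label{rid}
r_{n+2}=\frac{2+r_n}{5+2r_n},\qquad \frac43\cdot\frac{2+r_n}{3+r_n}=a_{n+1}.
\end{equation}

\subsection{Two-point function}

Expand $\langle V'V'\rangle$ by \eqref{Wthm}. The term with three lines is $\alpha^2C^3/6$, and the term with two lines is $\alpha^2C^2D/2$. A term with $k\le1$ lines has at most $3-k$ legs at each vertex. With $y_0$ at the midpoint, it has $Q\le[k+(3-k)/2]\,y^2\le2y^2$. Inserting $D=C*H*C$, we obtain the exact equation
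\begin{equation}\label{closed}
H=H_1+H_2+\mathcal KH+X,\qquad X\in\mathcal E_{1/2},
\end{equation}
where
\begin{equation}
H_1=-M\delta,\qquad H_2=\frac{\alpha^2}{6}C^3,\qquad \mathcal Kf=\frac{\alpha^2}{2}\,C^2\,(C*f*C).
\end{equation}
Up to the remainder $X$, the Schwinger--Dyson hierarchy has closed into one linear equation.

Define
\begin{equation}
H_{n+2}=\mathcal KH_n,\qquad R_N=H-\sum_{n=1}^NH_n,\qquad R_0=H .
\end{equation}
The graph $H_{n+2}$ is a sunset with $H_n$ inserted in one line. Eq.~\eqref{closed} becomes $R_{N+2}=\mathcal KR_N+X$ for $N\ge0$. By \eqref{rules}, $\mathcal K$ maps $\mathcal E_r$ into $\mathcal E_{(2+r)/(5+2r)}$.

Since $C^2D\in\mathcal E_{2/5}$, we have $R_2\in\mathcal E_{2/5}$, and then $R_1=H_2+R_2\in\mathcal E_{1/3}$. Using \eqref{rid} and $r_n<\frac12$, induction in steps of two yields
\begin{equation}\label{RN}
R_N\in\mathcal E_{r_{N+1}},\qquad |\hat R_{N,\sigma}(p)|\le c\,\sigma^{-4}e^{-r_{N+1}p^2}\qquad(N\ge1).
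\end{equation}
The induction does not require $\mathcal K$ to be small. Each application improves the exponent, whatever the value of $\alpha$.

\subsection{Four-point function}

We go through the partitions in $-A_4$ at the point \eqref{sym}. A term is called \emph{negligible} if its transform is bounded by $c\,\sigma^{-12}e^{-\mu^2}$ for $\mu\geq1$ and $\sigma\le1/\mu$.

The products $HH$ in \eqref{Gamma} are negligible. For the pairing $(12)(34)$, take $U_1=U_2=p_1+p_2$ and $U_3=U_4=0$. The arguments of both factors stay real, and the exponent in \eqref{network} is $-2P^2$.

\paragraph{One vertex.} This term is the bare vertex $\alpha$.

\paragraph{Two vertices.} In $\langle V'''V'\rangle$, put the node $0$ at the potential of $V'$. Only one line or leg leaves $V'''$, so this function lies in $\mathcal E_1$. It carries a momentum $p_j$ and is negligible.

Each of the three remaining partitions contributes $-\langle V''V''\rangle$ at momentum $P$. By \eqref{Wthm},
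\begin{equation}
\langle V''V''\rangle=\frac{\alpha^2}{2}C^2+\alpha^2CD+X' .
\end{equation}
The terms of $X'$ have no line and at most two legs per vertex. Hence $X'\in\mathcal E_1$, and it is negligible. Define
\begin{equation}
B_1=\frac{\alpha^2}{2}C^2,\qquad B_{n+1}=\alpha^2\,C\,(C*H_n*C).
\end{equation}
After subtracting $B_1+\dots+B_N$, we are left with $\alpha^2C\,(C*R_{N-1}*C)$. By \eqref{rules} and \eqref{RN}, this belongs to $\mathcal E_{(2+r_N)/(3+r_N)}$. By \eqref{rid}, its contribution is at most $c\,\sigma^{-12}e^{-a_{N+1}\mu^2}$.

\paragraph{Three vertices.} There are six partitions, each contributing $\langle V''_aV'_bV'_c\rangle$. The incoming momenta are $P$ and $-P/2\pm q$, with $P\cdot q=0$ and $q^2=\frac23\mu^2$. The fully contracted term has $(n_{ab},n_{ac},n_{bc})=(1,1,2)$ and equals $\alpha^3T/2$, where
\begin{equation}
T=C(x_a-x_b)\,C(x_a-x_c)\,C(x_b-x_c)^2 .
\end{equation}
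For all other terms, choose $U_a=P/2$ and $U_b=-U_c=q/4$, so that $2\sum p\cdot U=2\mu^2$. It suffices to show $Q\le24$ in units of $\mu^2/24$. In these units, a line $ab$ or $ac$ costs $9$, and a line $bc$ costs $4$.

If $n_{bc}\le1$, take $U_0=0$. A leg costs $8$ at $a$, and $1$ at $b$ or $c$. A line $ab$ or $ac$ then costs the same as the two legs it replaces, while a line $bc$ costs $2$ more. Hence $Q\le2\cdot8+6+2n_{bc}\le24$.

If $n_{bc}\ge2$, take $U_0=P/4$. A leg now costs $2$ at $a$, and $3$ at $b$ or $c$. Up to $b\leftrightarrow c$, the cases other than $(1,1,2)$ are
\[
\begin{array}{c|c|c}
(n_{ab},n_{ac},n_{bc})&\text{largest }(l_a,l_b,l_c)&\text{bound on }Q\\ \hline
(0,0,3)&(2,0,0)&16\\
(0,0,2)&(2,1,1)&18\\
(1,0,2)&(1,0,1)&22
\end{array}
\]
All these terms are negligible.

\paragraph{Four vertices.} Take $U_j=p_j/4$ and $U_0=0$, so that $2\sum p\cdot U=2\mu^2$. A line uses two fields and costs $\mu^2/6$. A leg uses one field and costs $\mu^2/16$. There are at most twelve fields, so $Q\le\mu^2$ and every term is negligible.

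\medskip
Let $b_n(\mu)$ and $t(\mu)$ be the four-point transforms \eqref{window} of $\delta_\pi B_n$ and $\delta_\pi T$ at the symmetric point. By symmetry, they do not depend on the channel. We have shown that
\begin{equation}\label{GN}
\Big|\hat\Gamma_\sigma-\alpha-3\alpha^3t+3\sum_{n=1}^Nb_n\Big|\le c\,\sigma^{-12}e^{-a_{N+1}\mu^2}.
\end{equation}

\subsection{Removing the resolution}

Write $\lambda$ for $|p|$ or $\mu$. Let $F$ be the remainder in \eqref{RN} or \eqref{GN}, and let $a$ be its exponent. In a clustering state, $F$ is a finite measure with finite moments, since the explicit graphs decay exponentially in position space. For any integer $k\geq1$,
\[
1=\sum_{j=1}^k(-1)^{j+1}\binom kj\,w_{\sigma\sqrt j}+(1-w_\sigma)^k,\qquad 0\le1-w_\sigma\le\sigma^2\sum_{i<j}(x_i-x_j)^2 .
\]
For $\sigma\sqrt k\le1/\lambda$, it follows that
\begin{equation}
|\hat F_0|\le c\,\big(\sigma^{-12}e^{-a\lambda^2}+\sigma^{2k}\big).
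\end{equation}
Given $\epsilon>0$, choose $\sigma=e^{-\epsilon\lambda^2/12}$ and $k\ge6a/\epsilon$. Then $\hat F_0=O(e^{-(a-\epsilon)\lambda^2})$. In an arbitrary state, the same estimate holds directly for $\hat F_\sigma$ with $\sigma=\lambda^{-2}$.

Appendix \ref{app-graph} gives the size of each explicit graph, both for $\sigma=0$ and for $\sigma=\lambda^{-2}$. Since the exponents increase strictly, the loss $\epsilon$ is removed by going one order further and moving the last graph into the remainder. This proves our main statement.

\paragraph{Result 2 (UV expansion).}
\emph{Let $m>0$, $\alpha>0$, $\nu\in\mathbb R$ and $N\ge1$. In every state, as $|p|,\mu\to\infty$ and uniformly in the directions,}
\begin{align}
\hat H(p)&=\sum_{n=1}^N\hat H_n(p)+O\big(e^{-r_{N+1}p^2}\big),\label{main2}\\
\hat\Gamma(\mu)&=\alpha+3\alpha^3t(\mu)-3\sum_{n=1}^Nb_n(\mu)+O\big(e^{-a_{N+1}\mu^2}\big).\label{main4}
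\end{align}
\emph{Both sides are taken at resolution $\sigma=|p|^{-2}$ and $\sigma=\mu^{-2}$, respectively. In a clustering state, the formulas also hold for the ordinary Fourier transforms, $\sigma=0$.}

\emph{The exponents are sharp. The terms $\hat H_n$, $b_n$ and $t$ are asymptotic to a constant, times a non-positive power of the momentum, times $e^{-r_np^2}$, $e^{-a_n\mu^2}$ and $e^{-14\mu^2/15}$, respectively. The constants are nonzero, except that $H_n$ with $n$ odd and $b_n$ with $n$ even vanish when $M=0$.}

\section{Features and Implications of the Expansion}\label{sec-impl}

In the first two subsections the state is clustering and $\sigma=0$. By Result 1, this covers $\nu=0$ at every coupling.

\subsection{Self-energy and absence of the Landau pole}

Let $Z(p)=\hat G/\hat C=1+\hat C\hat H$. By \eqref{SD} and \eqref{two}, the matrix of spectral densities of the two fields $\phi$ and $V'(\phi)$ is
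\[
\begin{pmatrix}\hat CZ&1-Z\\ 1-Z&M+(Z-1)/\hat C\end{pmatrix}.
\]
It is positive semidefinite, and its determinant is $Z(1+M\hat C)-1$. Therefore
\begin{equation}\label{Zbound}
Z(p)\ge\frac1{1+|M|\hat C(0)}>0,\qquad Z(p)=1+O(e^{-p^2}).
\end{equation}
The self-energy is $\Sigma=1/\hat G-1/\hat C=-\hat H/Z$. The running coupling is the one-particle-irreducible vertex at the symmetric point,
\begin{equation}
\alpha(\mu)=\frac{\hat\Gamma(\mu)}{Z(p_1)Z(p_2)Z(p_3)Z(p_4)},
\end{equation}
with the directions of the $p_j$ held fixed. By \eqref{Zbound}, $\alpha(\mu)$ and all its derivatives are bounded on $0\le\mu<\infty$. \emph{There is no Landau pole at any coupling.}

The factors $Z$ change \eqref{main2} and \eqref{main4} by less than any of the remainders. Hence $-\Sigma$ and $\alpha(\mu)$ have exactly those expansions. With \eqref{explicit}, the first nontrivial terms are \eqref{headline} and
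\begin{equation}
\Sigma(p)=M-\frac{27\,\alpha^2e^{-3m^2}}{512\pi^4\,|p|^6}\,e^{-p^2/3}\,\big[1+o(1)\big].
\end{equation}

\subsection{The beta function near the plateau}

The function $f(\mu)=\alpha(\mu)-\alpha+3b_1(\mu)$ is $O(e^{-8\mu^2/9})$ and has bounded derivatives. On $[\mu,\mu+1]$, the Landau--Kolmogorov inequality reads
\[
\|f'\|_\infty\le c\big(\|f\|_\infty+\|f\|_\infty^{7/8}\|f^{(8)}\|_\infty^{1/8}\big).
\]
It gives $f'=O(e^{-7\mu^2/9})$. Appendix \ref{app-graph} shows that $b_1'=-[\frac43\mu+O(1)]\,b_1$. Thus $\beta=\mu\,d\alpha(\mu)/d\mu$ satisfies
\begin{equation}
\beta\sim\frac43\mu^2\,[\alpha-\alpha(\mu)]\sim2\,[\alpha-\alpha(\mu)]\,\log\frac1{\alpha-\alpha(\mu)} .
\end{equation}
At large $\mu$, the plateau is approached monotonically from below. The zero of the exact beta function is not analytic, and its leading coefficient is independent of $\alpha$, $m$ and $\nu$.

\subsection{Classical behavior in the deep ultraviolet}

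Consider any state and any $n\ge4$. Fix momenta $p_j$ with no vanishing proper partial sum, and rescale them by $\lambda$. Every term of $A_n$ with at least two vertices has $Q(U)\le c\sum_aU_a^2$ when $U_0=0$. Choosing $U_a=\lambda p_a/c$ in \eqref{network}, we get, for some $\kappa>0$,
\begin{equation}
\hat A_{n,\sigma}(\lambda p)=-\alpha\,\delta_{n4}+O(e^{-\kappa\lambda^2}),\qquad \sigma=\lambda^{-2}.
\end{equation}
All these amputated functions therefore tend to the vertices of the classical action. This gives a precise Euclidean meaning to the suppression of quantum corrections suggested in \cite{MV}, and it requires no tuning.

\section{Conclusion}\label{sec-end}

We have determined the UV behavior of Euclidean $\phi^4$ theory with a minimal proper time, without assuming weak coupling:
\begin{enumerate}
\item The theory exists in infinite volume for every positive coupling and every mass term.
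\item Its two- and four-point functions have the expansions \eqref{main2} and \eqref{main4}, which depend on the state only through $\langle\phi^2\rangle$.
\item For a convex action, the running coupling is bounded at all scales and approaches the bare coupling according to \eqref{headline}.
\end{enumerate}

The closest earlier results are the perturbative plateaus of \cite{MV,GMOV}. The one-loop formula of \cite{MV} contains $e^{-2s_{\min}\mu^2}$. The number in the exponent depends on the definition of $\mu$, and ours refers to \eqref{sym}. One-loop dressed propagators were studied in \cite{BGLM}, and nested melon graphs of string-inspired amplitudes were evaluated individually in \cite{Melon}. Ref.~\cite{FG} treats strong coupling through Schwinger--Dyson equations, taking the nonlocality as a small correction. On the rigorous side, Efimov \cite{Efimov} analyzed the vacuum energy of nonlocal $\phi^4$ theory at strong coupling. Magnen and Rivasseau \cite{MR} constructed the connected functions for a slice of proper time at weak coupling. Ref.~\cite{BZ} proves finiteness order by order for a different model, in which the bound is imposed on closed loops. The circuit analogy for single Feynman graphs is classical \cite{BD}. To our knowledge, the bound \eqref{network} for the exact theory and the resulting expansions are new.

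Our results concern the Euclidean theory defined by \eqref{prop}, and do not address the real-time violation of unitarity proposed in \cite{MV}. We keep $\tau_{\min}$ fixed, so there is no conflict with the triviality of the continuum limit \cite{ADC}; for triviality bounds in nonlocal theories, see \cite{Wagner}. The expansions are asymptotic, and we do not claim that they converge. It remains open to describe the terms beyond the limiting exponents $\sqrt2-1$ and $2\sqrt2/3$, and to remove the finite resolution in states that are not clustering.

\appendix

\section{Construction of the Infinite-Volume States}\label{app-exist}

We use a weighted energy estimate, in the spirit of stochastic quantization \cite{GH}. The difficulty is that multiplying $C$ by a weight spoils its positivity. We first show that, for a suitable weight, the defect is extremely small.

\paragraph{Weighted positivity.}
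For $0<\epsilon\le\min(1,m)$, let $1/\rho(x)=\frac14\sum_{j=1}^4\cosh(\epsilon x_j)$. Then $\int\rho=c\,\epsilon^{-4}$. We claim that every bounded real $f$ obeys
\begin{equation}\label{pos}
\int\rho\,f\,(C*f)\ge-\eta\int\rho f^2,\qquad \eta=\frac4{3m^2}\,e^{-1/(4\epsilon^2)}.
\end{equation}
Let $\theta$ run over the eight vectors $\pm\epsilon e_j/2$, so that $1/\rho=\frac18\sum_\theta e^{2\theta\cdot x}$. Put $h_\theta=e^{\theta\cdot x}\rho f$. Then $\frac18\sum_\theta h_\theta^2=\rho f^2$, and Plancherel's theorem gives
\[
\int\rho f\,(C*f)=\frac18\sum_\theta\int\frac{d^4p}{(2\pi)^4}\,\mathrm{Re}\,\hat C(p-i\theta)\,|\hat h_\theta(p)|^2 .
\]
Since $|\theta|\le m/2$, we have
\[
|\arg\hat C(p-i\theta)|\le\epsilon|p|+\frac1{\sqrt3},\qquad |\hat C(p-i\theta)|\le\frac{4e^{-p^2}}{3m^2}.
\]
The real part is thus positive for $|p|\le1/(2\epsilon)$, and at least $-\eta$ elsewhere. This proves \eqref{pos}.

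\paragraph{Moments.}
Expectations now refer to $\mathbb P_L$. Gaussian integration by parts gives \eqref{SD}, with $C_L$ inside $\mathsf d_x$, for smooth functionals whose derivatives grow polynomially. Note that $0<C_L\le C_L(0)\le c$. Choose $W=V+\text{const}\ge1$. Then
\[
|V'|\le cW^{3/4},\qquad \phi V'-C_L(0)V''\ge W-c .
\]
Set $F=\int_{\mathbb R^4}\rho\,W(\phi)$ and $S=\langle V'(\phi(0))^2\rangle$. The number $S$ is finite for each $L$, and we must bound it uniformly.

For $t>0$ and an integer $k\ge1$, let $h(F)=[F/(F+t)]^k$. Integrate by parts in $\langle\phi(x)V'(\phi(x))h(F)\rangle$, and then integrate over $x$ against $\rho$. Using \eqref{pos} and $0\le h\le1$, we find
\[
\big\langle h\,(F-c\,\epsilon^{-4})\big\rangle\le C_L(0)\Big\langle h'\Big(\int\rho|V'|\Big)^2\Big\rangle+c\,\eta\,\epsilon^{-4}S .
\]
H\"older's inequality gives $(\int\rho|V'|)^2\le c\,\epsilon^{-2}F^{3/2}$. Also $h'\le kh/F$, and $ck\,\epsilon^{-2}F^{1/2}\le F/2+c^2k^2\epsilon^{-4}$. Hence, for a constant $b$ depending on $k$,
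\[
\big\langle h\,(F/2-b\,\epsilon^{-4})\big\rangle\le c\,\eta\,\epsilon^{-4}S .
\]
The factor in parentheses is at least $b\epsilon^{-4}$ when $F\ge4b\epsilon^{-4}$, and at least $-b\epsilon^{-4}$ otherwise. It follows that
\begin{equation}\label{tail}
2^{-k}\,\mathbb P_L(F>t)\le\langle h\rangle\le2\Big(\frac{4b}{\epsilon^4t}\Big)^k+c\,\eta S .
\end{equation}

Let $Y=\int_{[0,1]^4}W(\phi)$. Since $Y\le2F$ for every allowed $\epsilon$, we may take $\epsilon=t^{-1/8}$ in \eqref{tail} when $t\ge t_0=\max(1,m^{-8})$. We obtain
\[
\mathbb P_L(Y>2t)\le c_k\big(t^{-k/2}+S\,e^{-t^{1/4}/4}\big).
\]
With $k=2q+2$, integration over $t$ gives, for every $t_1\ge t_0$,
\begin{equation}\label{Yq}
\langle Y^q\rangle\le(2t_1)^q+c_q+c_q\,S\int_{t_1}^\infty dt\;t^{q-1}e^{-t^{1/4}/4}.
\end{equation}
On the other hand, \eqref{SD} applied to $\phi(0)^{2n-1}$, together with H\"older's inequality, yields
\begin{equation}\label{phiq}
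\|\phi(0)\|_{2n}\le\sqrt{(2n-1)C_L(0)}+\|J_0\|_{2n}\le c_n\big(1+\|Y\|_{2n}\big).
\end{equation}
In the last step we divided $\mathbb R^4$ into unit cubes and used \eqref{Cbound} and translation invariance.

In particular, $S\le c(1+\langle Y^6\rangle)$. For $t_1$ large enough, independently of $L$, \eqref{Yq} now gives $S\le c+S/2$. So $S$ is uniformly bounded. By \eqref{Yq} and \eqref{phiq}, so is every moment of $\phi(0)$.

\paragraph{The limit.}
The argument leading to \eqref{phiq}, applied to an increment, gives
\[
\|\phi(x)-\phi(x')\|_{2n}\le c_n|x-x'|+\|\nabla C\|_{L^1}\|V'(\phi(0))\|_{2n}\,|x-x'| .
\]
By Kolmogorov's criterion, the $\mathbb P_L$ are tight on continuous fields. The moment bounds give uniform integrability, so \eqref{SD} and the symmetries pass to every limit point.

\section{Clustering for a Convex Action}\label{app-cluster}

We combine the Helffer--Sj\"ostrand representation \cite{HS}, in its dynamical form, with a bound on the speed of propagation. Assume $\gamma:=1+\min(\nu,0)\hat C(0)>0$.

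Restrict the field on the torus to the modes $|p|\le\Lambda$, and call the truncated covariance $K$. At fixed $L$ and as $\Lambda\to\infty$, $K\to C_L$ uniformly, and the moments converge to those of $\mathbb P_L$. For large $\Lambda$ we may therefore use any finite number of the moment bounds of appendix \ref{app-exist}. We may also use
\[
|K(x-y)|\le2C_L(x-y)\le c\,e^{-2\kappa d(x,y)},\qquad\kappa=m/4,
\]
where $d$ is the distance on the torus.

The truncated measure is reversible for the finite-dimensional diffusion
\[
d\phi_t=-[\phi_t+KV'(\phi_t)]\,dt+\sqrt2\,dB_t,
\]
where $B_t$ is a Brownian motion with covariance $K$. We take this process stationary. Let $F_1$ and $F_2$ be polynomials in the fields at the points $x_i$ and $y_j$, respectively. Differentiating $\langle F_1(\phi_0)F_2(\phi_t)\rangle$ in $t$ and integrating by parts gives
\begin{equation}\label{cov}
\mathrm{Cov}(F_1,F_2)=\sum_{i,j}\int_0^\infty dt\,\big\langle\partial_iF_1(\phi_0)\,\partial_jF_2(\phi_t)\,u^i_t(y_j)\big\rangle .
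\end{equation}
Here $u=u^i$ solves the linearized equation
\[
\dot u=-u-K\big(V''(\phi_t)u\big),\qquad u_0=K(\cdot-x_i).
\]

Since $V''\ge\nu$, the norm $\|u\|^2=\int uK^{-1}u$ obeys $\frac{d}{dt}\|u\|^2\le-2\gamma\|u\|^2$. Moreover, $|u(x)|\le K(0)^{1/2}\|u\|$ and $\|u_0\|^2=K(0)$. Thus
\begin{equation}\label{gap}
|u_t(x)|\le c\,e^{-\gamma t}.
\end{equation}

Now fix $y=y_j$ with $R=d(x_i,y)\ge1$, and define
\[
f_t=\sup_xe^{-\kappa d(x,y)}|u_t(x)|,\qquad
\xi_t=c\sup_{d(x,y)\le R}\int d^4z\,e^{-\kappa d(x,z)}|V''(\phi_t(z))| .
\]
Use the integral form of the linearized equation for $d(x,y)\le R$, and \eqref{gap} elsewhere. This gives $f_t\le c\,e^{-\kappa R}+\int_0^t\xi_{t'}f_{t'}\,dt'$. By Gronwall's lemma,
\[
|u_t(y)|\le c\exp\Big(-\kappa R+\int_0^t\xi_{t'}\,dt'\Big).
\]
The integral defining $\xi_t$ changes by a bounded factor when $x$ moves by a unit distance. Covering the ball by $cR^4$ unit balls gives $\langle\xi_t^q\rangle\le c_qR^4$. Hence $\int_0^{\sqrt R}\xi_t\,dt>\kappa R/2$ has probability at most $c_qR^{4-q/2}$. Using \eqref{gap} on that event, and also for $t>\sqrt R$, we get
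\[
\int_0^\infty dt\,\langle u_t(y)^2\rangle^{1/2}\le c_q\sqrt R\,\big(e^{-\kappa R/2}+R^{2-q/4}\big)+c\,e^{-\gamma\sqrt R}.
\]
Since $q$ is arbitrary, \eqref{cov} decays faster than any power of the distance between the two sets of points. The bound survives $\Lambda\to\infty$ and then $L\to\infty$.

Finally, $k$ points of diameter $R$ can be split into two groups at distance at least $R/(k-1)$. In the formula expressing their cumulant through moments, replace each moment by the product of the moments of the two groups. The result is zero, and each replacement costs one covariance. This proves clustering.

\section{Large-Momentum Behavior of a Single Graph}\label{app-graph}

Consider a connected graph with $I$ lines, $\ell$ loops and $\mathsf t$ spanning trees, at external momenta $\lambda p$. Let $\lambda j_e$ be the Kirchhoff currents for unit resistors, and assume that no $j_e$ vanishes. Write the line momenta as $\lambda j_e+k_e$, where $k$ is a circulation. Kirchhoff currents are orthogonal to circulations, so
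\[
\sum_e(\lambda j_e+k_e)^2=\lambda^2\sum_ej_e^2+\sum_ek_e^2 .
\]
The factor $\lambda^2/[(\lambda j_e+k_e)^2+m^2]$ tends to $1/j_e^2$ and is bounded by $c(1+k_e^2)$. By dominated convergence and the matrix-tree theorem, the graph is asymptotic to
\begin{equation}\label{graph}
\frac{e^{-Im^2}}{(4\pi)^{2\ell}\,\mathsf t^2}\;\prod_e\frac1{\lambda^2j_e^2}\;\exp\Big(-\lambda^2\sum_ej_e^2\Big).
\end{equation}
At resolution $\sigma=\lambda^{-2}$, the currents are shifted by $\sigma\zeta_e$, where $\zeta$ is a fixed Gaussian random vector. This multiplies the exponential by a factor that tends to one and is bounded by $e^{c|\zeta|}$. Dominated convergence again gives \eqref{graph}.

The graphs $H_n$ ($n\ge2$) and $B_n$ are built by series and parallel composition between two terminals, so every line carries current. By \eqref{rid}, their resistances are $r_n$ and $\frac34a_n$. In $T$, the currents are $P/2\pm q/5$ and twice $2q/5$. They are nonzero, and the dissipated power is $\frac12P^2+\frac25q^2=\frac{14}{15}\mu^2$. This proves the sharpness stated in Result 2. In particular,
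\begin{equation}\label{explicit}
\widehat{C^2}(P)\sim\frac{e^{-2m^2}}{4\pi^2|P|^4}\,e^{-P^2/2},\qquad
\widehat{C^3}(p)\sim\frac{81\,e^{-3m^2}}{256\pi^4|p|^6}\,e^{-p^2/3}.
\end{equation}

At $\sigma=0$, $b_1$ is $e^{-2\mu^2/3}$ times a positive Gaussian average of the product of the two factors $[(P/2\pm k)^2+m^2]^{-1}$. Their logarithmic derivatives in $\mu$ are uniformly bounded. Hence $b_1'/b_1=-\frac43\mu+O(1)$.

\begin{thebibliography}{99}
\bibitem{MV} A.~Maiezza and J.~C.~Vasquez, \emph{Minimal proper-time in quantum field theory}, arXiv:2602.00045.
\bibitem{Nambu} Y.~Nambu, \emph{The use of the proper time in quantum electrodynamics I}, Prog. Theor. Phys. \textbf{5} (1950) 82.
\bibitem{M1} A.~Maiezza, \emph{Minimal proper time and deterministic microstates: emergent quantum fields and relativistic spacetime}, arXiv:2607.03605; \emph{Universal emergence of bosonic and fermionic algebras in a deterministic proper-time framework}, arXiv:2608.14816.
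\bibitem{GMOV} A.~Ghoshal, A.~Mazumdar, N.~Okada and D.~Villalba, \emph{On the stability of infinite derivative Abelian Higgs}, arXiv:1709.09222.
\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer (1987).
\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random Walks and Electric Networks}, Mathematical Association of America (1984).
\bibitem{BGLM} L.~Buoninfante, A.~Ghoshal, G.~Lambiase and A.~Mazumdar, \emph{Transmutation of nonlocal scale in infinite derivative field theories}, arXiv:1812.01441.
\bibitem{Melon} \emph{Complex saddles of truncated string amplitudes}, arXiv:2409.10241.
\bibitem{FG} M.~Frasca and A.~Ghoshal, \emph{Mass gap in strongly coupled infinite derivative non-local Higgs: Dyson--Schwinger approach}, arXiv:2011.10586.
\bibitem{Efimov} G.~V.~Efimov, \emph{Vacuum energy in $g\varphi^4_d$-theory for $g\to\infty$}, Commun. Math. Phys. \textbf{65} (1979) 15.
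\bibitem{MR} J.~Magnen and V.~Rivasseau, \emph{Constructive $\phi^4$ field theory without tears}, Ann. Henri Poincar\'e \textbf{9} (2008) 403.
\bibitem{BZ} M.~Bakr and T.~Zhang, \emph{Scalar finite-proper-time field theory as a complete-history spectral calculus}, arXiv:2608.11721.
\bibitem{BD} J.~D.~Bjorken and S.~D.~Drell, \emph{Relativistic Quantum Fields}, McGraw-Hill (1965), ch.~18.
\bibitem{ADC} M.~Aizenman and H.~Duminil-Copin, \emph{Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models}, Ann. of Math. \textbf{194} (2021) 163.
\bibitem{Wagner} F.~Wagner, \emph{Finite is not enough: triviality bounds in nonlocal field theories}, arXiv:2611.07026.
\bibitem{GH} M.~Gubinelli and M.~Hofmanov\'a, \emph{A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory}, Commun. Math. Phys. \textbf{384} (2021) 1.
\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. \textbf{74} (1994) 349.
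\end{thebibliography}

\end{document}
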